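\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Scaling, length and self-replication of shrimp spirals near homoclinic bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In two-parameter diagrams of dissipative flows, shrimp-shaped periodic windows form spirals around special points, called hubs, of a homoclinic bifurcation curve. Numerical studies suggest that these spirals are infinite, that their shrimps are aligned, and that each shrimp emits further spirals. Here we determine in what sense this is true, for a saddle-focus with eigenvalues $\rho\pm i\omega$ and $-\lambda$, where $0<2\rho<\lambda$. We prove that no family of smooth three-dimensional flows has an infinite spiral of stable orbits converging to a homoclinic loop. For strongly contractive flows, whose homoclinic curve has a fold of thickness $\beta$, we find where the spiral ends: at shrimp number $N=(\omega/\pi\rho)\ln(s_*/|\beta|)$, with an explicit constant $s_*$. Its cusps continue up to number $2N+O(1)$. Until the spiral ends, the shrimps are aligned and follow a universal family of shapes, with sides proportional to the powers $4/3$ and $5/3$ of their distance to the hub. In the limit of infinite contraction we prove the whole self-replicating scenery of spirals.
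\end{abstract}

\maketitle

\section{Introduction}

The chaotic regions of a two-parameter dissipative system contain periodic windows, many of which have the shape known as a shrimp \cite{FK,Gallas,Milnor}. Near a homoclinic bifurcation of a saddle-focus, shrimps are connected along spirals. Gaspard, Kapral and Nicolis \cite{GKN} traced this structure to a fold of the unstable manifold, and obtained a geometric sequence of cusps in infinitely contractive flows. The persistence of such sequences at finite dissipation was examined in \cite{KF}. The spirals were later found in many models and in experiments, and their centers were named periodicity hubs \cite{BG,Stoop}.

For the R\"ossler system, Medrano-T. and Caldas \cite{MC} measured a ratio $\exp(-\pi\rho/\omega)$ between the distances of successive shrimps, and a period increment $\pi/\omega$. They inferred that the shrimps are aligned, referring for a proof to a separate work that we have not seen. They also proposed a fractal scenery in which every shrimp gives rise to infinitely many infinite spirals, with foci along the homoclinic curve. Later studies, based on numerical continuation and model maps, placed the hubs at the tips of very thin U-shaped homoclinic curves and described networks of secondary hubs \cite{VGG,BBSS,Malykh}. On the rigorous side, the multi-round homoclinic curves were analyzed in \cite{GTGN}, and shrimps were obtained by rescaling near a pair of homoclinic tangencies to a periodic orbit \cite{GLT}.

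However, to our knowledge, these works do not prove the self-replication or give the length of a spiral in an actual flow. We do both. The infinite scenery of \cite{MC} turns out to be exact at infinite contraction and impossible in every smooth three-dimensional flow, and a sharp threshold connects the two cases.

In section \ref{sec:map} we locate the shrimps through the return map, and in \ref{sec:scal} we derive their scaling laws. In \ref{sec:end} we find the end of the spirals, in \ref{sec:sec} we construct the secondary spirals, and section \ref{sec:con} contains the conclusions.

\section{\label{sec:map}Shrimp distributions in the return map}

We consider smooth three-dimensional flows depending on parameters $p$, with a saddle-focus $P_0$ whose eigenvalues $\rho\pm i\omega$ and $-\lambda$ satisfy $\omega>0$ and $0<2\rho<\lambda$. Near $P_0$ we use coordinates $(w,z)\in\mathbb C\times\mathbb R$ in which the unstable manifold is $z=0$ and the stable manifold is $w=0$. After scaling, trajectories enter through the section $z=1$. They leave through a small piece of the half-plane $\arg w=0$, where we write $w=e^x$ and use $(x,z)$ as coordinates.

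We use the classical description of the passage near $P_0$ \cite{OS,Deng,SSTC}. The coordinates can be chosen so that a trajectory goes from the entrance point $w$ to the exit point $(\bar x,\bar z)$ in a large time $T$ if and only if
\begin{equation}
w=e^{\bar x-(\rho+i\omega)T}\,[1+R(\bar x,T;p)],\qquad \bar z=Z(\bar x,T;p).
\label{loc}
\end{equation}
Here $R=O(e^{-\gamma T})$ and $Z=O(e^{-(2\rho+\gamma)T})$, together with their derivatives in all arguments up to any fixed order. Throughout, $\gamma$ is a positive constant that may decrease from line to line.

The flight from the exit back to the entrance is the global map $w=W(x,z;p)$, which for a flow is a local diffeomorphism. The zeros of $W(x,0;p)$ are homoclinic orbits. Composing $W$ with the passage (\ref{loc}) gives the return map $\Pi:(x,z)\mapsto(\bar x,\bar z)$. Its fixed points are the single-round periodic orbits, and its two-cycles are the double-round ones.

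Theorem \ref{thm:no} below holds for all these flows. The other theorems concern strongly contractive flows, for which we formalize the mechanism of \cite{GKN}. Let $p\in\mathbb R^2$, and let the system depend on a further parameter $\varepsilon\ge0$. We assume that $\rho$, $\omega$, $R$, $Z$, $W$ and the flight time depend continuously on $\varepsilon$, with a fixed large number of derivatives, and that the bounds on $R$ and $Z$ are uniform. The value $\varepsilon=0$ is the limit of infinite contraction. There $W$ does not depend on $z$, and $\Pi$ reduces to a one-dimensional map $\bar x=f(x)$. We call $p_0$ a {\it hub} if, for $\varepsilon=0$ and $p$ near $p_0$:
\begin{itemize}
\item[(H1)] the curve $x\mapsto W(x;p)$ has a turning point $c(p)$, smooth in $p$, at which $W_x=0$ and $W_{xx}\neq0$;
\item[(H2)] the tip $p\mapsto W(c(p);p)$ vanishes at $p_0$ and is a local diffeomorphism.
\end{itemize}
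Condition (H1) holds when the unstable manifold is folded onto itself, that is, when $W$ is a regular curve composed with a scalar map having a quadratic extremum. An example is a linear flow near $P_0$ glued to $W=p+x^2+\varepsilon(ix\pm z)$, with $p\in\mathbb C$ and the sign fixed by the orientation. It is a smooth flow for every $\varepsilon>0$.

For small $\varepsilon$, we continue $c$ as the solution of $\re(W_x/W_{xx})=0$ on $z=0$, and move the origin of $x$ to $c$. We put $U=2W/W_{xx}(0,0)$ and rescale the entrance coordinate in the same way, $u=2w/W_{xx}(0,0)$. By (H2), we may take $v=U(0,0)\in\mathbb C$ as the parameter. Then
\begin{equation}
U(x,0;v)=v+ibx+x^2g(x;v),\qquad g(0;v)=1,
\label{U}
\end{equation}
where $b=b(v,\varepsilon)$ is real and $b(v,0)=0$. We call $\beta=b(0,\varepsilon)$ the {\it thickness} of the hub, because the homoclinic curve is, to leading order, the parabola $v=-x^2-i\beta x$. At $\varepsilon=0$ it collapses to a curve $H$ that ends at $v=0$, tangent to the negative real axis.

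With $\alpha=\rho/\omega$ and $\theta=\omega T+\arg W_{xx}(0,0)$, the passage (\ref{loc}) reads
\begin{equation}
u=E(\bar x,\theta;v)=C\,e^{\bar x-(\alpha+i)\theta}(1+R),
\label{E}
\end{equation}
where $C>0$ and $\alpha$ depend on $(v,\varepsilon)$. A displacement $du$ of the entrance point changes $\bar x$ by
\begin{equation}
\ell(du)=\frac{\re(e^{i\psi}du)}{s}.
\label{ell}
\end{equation}
This defines a phase $\psi$ and a scale $s>0$. If $R=0$, then $\ell(du)=\re[(1+i\alpha)\,du/u]$. Hence, in general,
\begin{equation}
\psi=\theta+\arctan\alpha+O(s^\gamma),\qquad s=\frac{|E|}{\sqrt{1+\alpha^2}}\,[1+O(s^\gamma)],
\label{psi}
\end{equation}
and $Z=O(s^{2+\gamma})$. All bounds $O(\cdot)$ are uniform in $\varepsilon$. We write $o(1)$ for a quantity that is uniformly small when $\varepsilon$ is small and $\theta$ is large.

The single-round orbits are the zeros of
\begin{equation}
\Phi(x,\theta;v)=U\big(x,Z(x,\theta;v);v\big)-E(x,\theta;v).
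\label{Phi}
\end{equation}
The $v$-derivative of $\Phi$ is the identity plus $O(|x|+\theta s)$. So, for $|x|\le\delta$ with $\delta$ small and for large $\theta$, there is exactly one small solution $v$, and
\begin{equation}
v=E+O(x^2+|bx|+s^2).
\label{V}
\end{equation}
These orbits therefore form a half-strip $\mathcal S$. Along it $\partial v/\partial\theta=O(s)$, so $(x,\psi)$ are coordinates on $\mathcal S$. The derivative of the return map is
\begin{equation}
D\Pi=\begin{pmatrix}\ell(U_x)&O(1/s)\\ O(s^{1+\gamma})&O(s^{1+\gamma})\end{pmatrix},\qquad \det D\Pi=O(s^\gamma).
\label{DP}
\end{equation}
Since $b-\beta=o(1)|v|$, Eq. (\ref{V}) gives $b-\beta=o(s+x^2+|\beta|)$. Thus, on $\mathcal S$,
\begin{equation}
s\,\tr D\Pi=2x\cos\psi-\beta\sin\psi+O(x^2)+o(s+|\beta|).
\label{tr}
\end{equation}
An orbit is stable if $|\tr D\Pi|<1+\det D\Pi$, and is a saddle if the opposite strict inequality holds.

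We call the line $x=0$ of $\mathcal S$ the {\it spine}. By (\ref{E}) and (\ref{V}), it traces a spiral around $v=0$ in the parameter plane. At $\varepsilon=0$ the multiplier is $f'=x[2\cos\psi+O(x)]/s$. The spine is then superstable, and it crosses a second superstable curve at each phase
\[
\psi_k=\pi/2+k\pi .
\]
These crossings are the shrimp positions used in \cite{MC}. For every small $\varepsilon$, we define the {\it center} of the $k$th shrimp as the point $(0,\psi_k)$ of $\mathcal S$. We denote the values of $v$, $\theta$, $s$ and of the period at this point by $v_k$, $\theta_k$, $s_k$ and $\mathcal T_k$.

\section{\label{sec:scal}Scaling laws for shrimp positions and sizes}

Let $\alpha_0$, $\omega_0$ and $C_0$ be the values of $\alpha$, $\omega$ and $C$ at $v=0$, and put
\[
v_*=C_0\,e^{-(\alpha_0+i)(\pi/2-\arctan\alpha_0)},\qquad s_*=\frac{|v_*|}{\sqrt{1+\alpha_0^2}} .
\]
The number $v_*$ is a positive multiple of $\alpha_0-i$. The geometric accumulation at $\varepsilon=0$ goes back to \cite{GKN,KF}. The next theorem proves it for the full return map and adds the limiting shape, with errors that are uniform in the contraction.

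\begin{theorem}\label{thm:scal}
Near a hub, uniformly for small $\varepsilon$:

(a) The centers and their periods satisfy
\[
v_k=v_*\,(-e^{-\pi\alpha_0})^k\,[1+O(e^{-\gamma k})],\qquad
\mathcal T_{k+1}-\mathcal T_k=\pi/\omega_0+O(e^{-\gamma k}).
\]

(b) Put $a_k=(2|v_k|^2)^{1/3}$, $B_k=(-1)^{k+1}b(v_k,\varepsilon)/s_k$ and
\[
x=a_kX,\qquad z=s_k^2Y,\qquad v=v_k+a_k^2M_1-i(-1)^ka_ks_kM_2 .
\]
On any bounded set of $(X,Y,M_1,M_2,B_k)$, the return map is
\begin{equation}
\bar X=(X^2+M_1)^2+M_2+B_kX+O(s_k^\gamma),\qquad \bar Y=O(s_k^\gamma),
\label{quartic}
\end{equation}
with the errors bounded in the $C^3$ norm in $(X,Y,M_1,M_2)$.
\end{theorem}

\begin{proof}
On the spine $v=E+O(s^2)$ is exponentially small in $\theta$. We may therefore replace $\alpha\theta$, $\alpha$ and $C$ by their values at $v=0$, with exponentially small errors. Equation (\ref{psi}) gives $\theta_k=\psi_k-\arctan\alpha_0+O(e^{-\gamma k})$, and (\ref{E}) gives the formula for $v_k$. The period is $(\theta_k-\arg W_{xx})/\omega$ plus the flight time along the global map. Both $\arg W_{xx}$ and the flight time converge exponentially as $k\to\infty$. This proves (a).

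For (b), write $s=s_k$ and $a=a_k$, so that $a$ is of order $s^{2/3}$. Solve (\ref{E}) for $\bar x=F(u;v)$ near $u_k=E(0,\theta_k;v_k)$. In the variable $\ln u$, Eq. (\ref{E}) is an $O(s^\gamma)$ perturbation of an affine relation. Hence the $u$-derivatives of $F$ of order $j$ differ by $O(s^{\gamma-j})$ from those of $\re[(1+i\alpha)\ln(u/C)]$. Each differentiation in $v$ costs at most a factor $O(k)$.

Put $u-u_k=u_1+iu_2$. By (\ref{ell}) with $\psi=\psi_k$, the linear part of $F$ is exactly $(-1)^{k+1}u_2/s$. Up to a relative error $O(s^\gamma)$, $u_k$ equals $v_k$ and is a real multiple of $\alpha-i$. So the second derivative of $F$ in $u_1$ is, with the same accuracy, $-\re[(1+i\alpha)/u_k^2]=1/|v_k|^2$. Therefore
\begin{equation}
F=(-1)^{k+1}\frac{u_2}{s}+\frac{u_1^2}{2|v_k|^2}
+O\!\left(\frac{s^\gamma u_1^2+|u_2||u-u_k|}{s^2}+\frac{|u-u_k|^3}{s^3}+k|v-v_k|\right).
\label{F}
\end{equation}
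On the other hand, (\ref{U}) gives
\[
u_1=a^2(X^2+M_1)+O(s^2),\qquad u_2=(-1)^{k+1}as\,(M_2+B_kX)+O(s^2).
\]
Insert these in (\ref{F}) and divide by $a$. Since $a^3=2|v_k|^2$, the main terms are those of (\ref{quartic}). Since $u_1=O(s^{4/3})$ and $u_2=O(s^{5/3})$, the errors are $O(s^\gamma+s^{1/3}+ks^{2/3})$. They are Taylor remainders, so the same bounds hold for their derivatives in the rescaled variables. Finally, $\bar Y=Z/s^2=O(s^\gamma)$ with its derivatives.
\end{proof}

Part (a) is the alignment inferred in \cite{MC}. The centers approach $v=0$ from alternate sides along the line $\re v=-\alpha_0\im v$, which is transverse to $H$. Part (b) shows that a shrimp has length of order $|v_k|^{4/3}$ and width of order $|v_k|^{5/3}$. These laws carry over to the original parameters, since $p\mapsto v$ is a diffeomorphism.

For $B_k=0$, the map (\ref{quartic}) is the standard shrimp \cite{Milnor}. The family with a linear term is also known \cite{Mira,GLT}. At a hub, its coefficient is not free:
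\[
B_k=(-1)^{k+1}\beta/s_k+o(1),\qquad s_k=s_*e^{-\pi\alpha_0k}[1+O(e^{-\gamma k})].
\]
For $\beta\ne0$ it grows geometrically along the spiral, and this is what brings the spiral to an end.

\section{\label{sec:end}Length of the spirals}

By a {\it cusp} we mean an orbit of $\mathcal S$ with a multiplier $1$ whose quadratic normal form coefficient vanishes.

\begin{theorem}\label{thm:end}
Near a hub, fix $\delta$ small. There are constants $c_1,c_2>0$ such that, for every $\eta\in(0,1)$, there is $k_0$ for which the following holds for all small $\varepsilon$ and all $k\ge k_0$.

(a) If $|\beta|\le(1-\eta)s_k$, all orbits of the spine with $\psi_{k_0}\le\psi\le\psi_k$ are stable.

(b) If $|\beta|\ge(1+\eta)s_k$, no path of stable orbits in $\mathcal S$ joins $\psi\le\psi_k-\pi/2$ to $\psi\ge\psi_k+\pi/2$.

(c) The region $|\psi-\psi_k|\le\pi/2$ of $\mathcal S$ contains a cusp if $\beta^2\le c_1s_k$, and contains none if $\beta^2\ge c_2s_k$.
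\end{theorem}

Thus, as $\varepsilon\to0$ with $\beta\neq0$, the last shrimp that the spiral passes through has index $\lfloor N+o(1)\rfloor$, where
\begin{equation}
N=\frac{\omega}{\pi\rho}\,\ln\frac{s_*}{|\beta|}
\label{N}
\end{equation}
and the eigenvalues are taken at $v=0$. The last cusp has index $2N+O(1)$. If $\beta=0$, the spiral is infinite.

\begin{proof}
On the spine, $s$ decreases as $\psi$ increases. So (\ref{tr}) gives $|\tr D\Pi|\le1-\eta+o(1)$ up to $\psi_k$, which proves (a).

For $|\psi-\psi_k|\le\pi/2$, Eqs. (\ref{E}), (\ref{psi}) and (\ref{V}) give
\begin{equation}
\ln(s/s_k)=-\alpha_0(\psi-\psi_k)+O(k|x|)+o(1).
\label{ss}
\end{equation}
To prove (b), we show that the segment $\psi=\psi_k+Kx\operatorname{sgn}\beta$, $|x|\le\delta$, consists of saddles. This segment cuts $\mathcal S$ in two. On it, (\ref{tr}) becomes
\[
(-1)^{k+1}(\operatorname{sgn}\beta)\,s\,\tr D\Pi=2x\sin Kx+|\beta|\cos Kx+O(x^2)+o(s+|\beta|).
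\]
Choose $K$ to exceed the constant of the $O(x^2)$ term by $1$, and then $\delta\le\pi/(4K)$. As $2x\sin Kx\ge Kx^2$, we obtain
\[
s\,|\tr D\Pi|\ge x^2+|\beta|\,[\cos Kx-o(1)]-o(s).
\]
If $|x|\le s_k^{1/4}$, then $s/s_k=1+o(1)$ by (\ref{ss}), and $|\tr D\Pi|\ge1+\eta/2$. If $|x|>s_k^{1/4}$, then (\ref{ss}) gives $s\le s_k^{3/4}$, provided that $\delta$ is small. In that case $|\tr D\Pi|\ge s_k^{-1/4}-o(1)$. This proves (b).

A cusp is a zero of $\Phi(\cdot,\cdot\,;v)$ of multiplicity at least three. Since $\Phi_\theta\ne0$, this means that, for some real $t$,
\[
\Phi_x+t\Phi_\theta=0,\qquad \im\frac{\Phi_{xx}+2t\Phi_{x\theta}+t^2\Phi_{\theta\theta}}{\Phi_\theta}=0 .
\]
Put $S=(1+\alpha^2)s$. Up to factors $1+o(1)$, we have $\Phi_\theta=iSe^{-i\psi}$, $\Phi_{x\theta}=\Phi_\theta$ and $\Phi_{\theta\theta}=-(\alpha+i)\Phi_\theta$. Also $\Phi_x=ib+2x+O(x^2+s)$ and $\Phi_{xx}=2+O(|x|+s)$. With $t=n/\sqrt S$, the two conditions become
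\begin{align}
ib+2x+in\sqrt S\,e^{-i\psi}[1+o(1)]&=O(x^2+s),\label{c1}\\
n^2[1+o(1)]+2\cos\psi&=O(|x|)+o(1).\label{c2}
\end{align}
By (\ref{c2}), $n$ is bounded. The real part of (\ref{c1}) then gives $x=O(\sqrt s)$, so $s$ is comparable to $s_k$ by (\ref{ss}). The imaginary part gives $\beta=O(\sqrt{s_k})$. Hence there is no cusp if $\beta^2\ge c_2s_k$ with $c_2$ large.

Conversely, let $\beta^2\le c_1s_k$, and consider the box $|x|\le L\sqrt{s_k}$, $|\psi-\psi_k|\le\pi/3$, $|n|\le1$, with $L$ a large constant. Divide (\ref{c1}) by $\sqrt S$, and subtract $n/2$ times (\ref{c2}) from its imaginary part. Up to continuous terms $o(1)$, the system becomes
\[
2x/\sqrt S+n\sin\psi=0,\qquad n^2+2\cos\psi=0,\qquad \beta/\sqrt S-n^3/2=0 .
\]
For small $c_1$, the three left-hand sides have opposite signs, bounded away from zero, on the opposite faces of the box in $x$, $\psi$ and $n$, respectively. The Poincar\'e--Miranda theorem gives a solution.
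\end{proof}

Theorem \ref{thm:end} follows only single-round orbits, and only in strongly contractive flows. One might hope to continue a spiral through period-doubled orbits, or to find an infinite one in some other flow. We now exclude both possibilities. For single-round orbits alone, the alternation of stable and saddle segments is classical \cite{GS,GKN}. The point here is that the number of rounds is arbitrary and may change along the path.

\begin{theorem}\label{thm:no}
Consider any smooth family of three-dimensional flows, with any number of parameters. Suppose that at $p_0$ it has a homoclinic orbit $\Gamma$ to a saddle-focus with $0<2\rho<\lambda$. Let $(p(t),\Lambda(t))$, $t\ge0$, be a continuous path of parameters and periodic orbits, with $p(t)\to p_0$ and $\Lambda(t)\to\Gamma\cup\{P_0\}$. Continuity and convergence of orbits refer to the Hausdorff distance, so the path may go through flip bifurcations. Then there are $t_m\to\infty$ such that the orbits $\Lambda(t_m)$ are saddles whose unstable multipliers tend to infinity in modulus.
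\end{theorem}

\begin{proof}
In this proof, $o(1)$ refers to $t\to\infty$ and is uniform over the rounds of the orbit. Place the sections so that $\Gamma$ leaves through $(x,z)=(0,0)$. For large $t$, the orbit $\Lambda(t)$ makes finitely many passages (\ref{loc}), with entrance points $w_j$, durations $T_j$, and exit points $(x_j,z_j)=o(1)$. The shortest duration $T_{\min}$ is continuous in $t$ and tends to infinity. With $r=e^{-\rho T_{\min}}$, we have $w_j=O(r)$ and $z_j=O(r^2)$ for all $j$.

Because $W$ is a diffeomorphism, the $z$-component of its inverse has the form
\begin{equation}
z=\mu(p)+\re[A(p)w]+O(|w|^2),\qquad A(p_0)\ne0 .
\label{inv}
\end{equation}
Hence $\re(Aw_j)=-\mu+O(r^2)$, with the same $\mu$ for all $j$. Put $\varphi_j=\omega T_j-\arg A$ and $\varphi=\min_j\varphi_j$. By (\ref{loc}),
\[
e^{-\alpha(\varphi_j-\varphi)}\cos\varphi_j=\cos\varphi+o(1)\quad\text{for all }j .
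\]
The function $\varphi$ is continuous and tends to infinity. So it is a multiple of $2\pi$ at some times $t_m\to\infty$. At these times the right-hand side is $1+o(1)$. Since $\alpha>0$ and $\varphi_j\ge\varphi$, this forces $\varphi_j-\varphi=o(1)$. Thus $Aw_j=|A|r[1+o(1)]$ for every $j$.

Now put $w=W(x,z)$ in (\ref{inv}) and differentiate in $x$. This gives $AW_x=i\kappa+o(1)$ at the points of the orbit, with $\kappa$ a nonzero real constant. At every round, therefore,
\[
\frac{\partial\bar x}{\partial x}=\re\frac{(1+i\alpha)W_x}{w_j}+o(1/r)=\frac{-\alpha\kappa+o(1)}{|A|\,r}.
\]
As in (\ref{DP}), $\partial\bar x/\partial z=O(1/r)$ and both derivatives of $\bar z$ are $O(r^{1+\gamma})$. So a fixed narrow cone around the $x$ direction is mapped into itself at every round, and is expanded by a factor of order $1/r$. This gives the large multiplier. The other multiplier is small, because each round contracts area.
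\end{proof}

The theorem needs no genericity assumption, and $\Gamma$ may be primary or secondary. It applies, in particular, to the R\"ossler system at the parameters of \cite{MC}. Windows belonging to different orbits may overlap in the parameter plane, but a stable orbit cannot be continued all the way to a homoclinic loop.

The restriction to three dimensions is necessary. Take $\dot w=(\rho+i\omega)w$ and $\dot z=-\lambda z$, with $z=(z_1,z_2)$ and entrance section $z_1=1$. As global map take the diffeomorphism $(w,z_2)=(p+x^2+z_1+iz_2,\,\pm x)$. For each large $T$, the point $x=0$, $z=(e^{-\lambda T},0)$ is fixed when $p=e^{-(\rho+i\omega)T}-e^{-\lambda T}$. There
\[
\frac{\partial\bar x}{\partial x}=0,\qquad \frac{\partial\bar x}{\partial z}=O(e^{\rho T}),\qquad \frac{\partial\bar z}{\partial x}=O(e^{-\lambda T}),\qquad \frac{\partial\bar z}{\partial z}=O(e^{(\rho-\lambda)T}).
\]
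All multipliers are therefore $O(e^{(\rho-\lambda)T/2})$, and these four-dimensional flows have an infinite stable spiral.

\section{\label{sec:sec}Secondary spirals}

We now set $\varepsilon=0$ and prove the self-replication observed in \cite{MC} and, for hubs, in \cite{VGG}.

\begin{theorem}\label{thm:sec}
Let $\varepsilon=0$. For every large $k$, two paths of periodic orbits start at the center of the $k$th shrimp. Each is stable except at one nondegenerate flip bifurcation. Each converges to a double-round homoclinic orbit, which again satisfies (H1) and (H2), and its final part is the spine of this new hub.

(a) For odd $k$, the two new hubs are distinct points of $H$, both of the form $v=-C_0e^{-\pi\alpha_0k}[1+o(1)]$. Their spirals turn in opposite senses.

(b) For even $k$, both new hubs lie at $v=0$. Their spirals turn in the same sense as the original one.
\end{theorem}

\begin{proof}
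We follow the two-cycles $0\mapsto\xi\mapsto0$ of $f$. They are superstable because $f'(0)=0$, and they satisfy
\begin{equation}
v=E(\xi,\theta_1;v),\qquad v+\xi^2g(\xi;v)=E(0,\theta_2;v).
\label{two}
\end{equation}

{\it Leaving the shrimp.} In (\ref{quartic}) we have $B_k=0$. Fix $M_1$ of large modulus and either sign, and put $X=\Xi/(2M_1)$. As $k\to\infty$, the map tends to
\[
\bar\Xi=\Xi^2+q+\frac{\Xi^4}{8M_1^3},\qquad q=2M_1(M_1^2+M_2).
\]
In the family $\Xi^2+q$, the fixed point is superstable at $q=0$ and stays stable until a nondegenerate flip at $q=-3/4$. The two-cycle born there stays stable until $q=-1$, where it is the superstable cycle $\{0,-1\}$. This sequence persists under $C^3$-small perturbations, and its first orbit lies on the spine. So the center is joined, through one flip, to two solutions of (\ref{two}). They have $\xi\approx-a_k/(2M_1)$, one of each sign, and $\theta_1,\theta_2=\theta_k+o(1)$.

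{\it Continuation for small $\xi$.} Put $r=|v_k|$, $\theta_j=\theta_k+t_j$ and $\xi=\sqrt r\,y$. Let $k\to\infty$ with fixed parity. For $t\ge-\pi$ and bounded $v/r$, the function $E(x,\theta_k+t;v)/r$ converges uniformly, with its derivatives in $(x,t,v/r)$, to $e^x\zeta(t)$, where
\[
\zeta(t)=(-1)^k\frac{\alpha_0-i}{\sqrt{1+\alpha_0^2}}\,e^{-(\alpha_0+i)t}.
\]
The first equation of (\ref{two}) determines $v/r$ as a function of $(\xi,t_1)$. Subtracting it from the second gives
\[
(t_2-t_1)\,J=y^2\,[\,g+(r/\xi)\,G\,].
\]
Here $J$ is the mean of $E_\theta(0,\cdot\,;v)/r$ between $\theta_1$ and $\theta_2$, and $G$ is the mean of $E_x(\cdot\,,\theta_1;v)/r$ between $0$ and $\xi$. Write $t_2-t_1=y^2D$, so that
\[
DJ=g+(r/\xi)G .
\]
Let $|\xi|$ grow from the value of order $r^{2/3}$ found above up to $y_0\sqrt r$, with $y_0$ a small constant. On this whole range $r/\xi\to0$ and $g\to1$. So the equation is uniformly $C^1$-close, in the unknowns $(D,t_1)$, to $D\zeta'(t_1)=1$.

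The latter has the solution $t_1=0$, $D=1/\zeta'(0)$, since $\zeta'(0)=(-1)^{k+1}\sqrt{1+\alpha_0^2}$ is real. The columns of its Jacobian are $\zeta'(0)$ and $-(\alpha_0+i)$, which are independent over $\mathbb R$. Hence there is a unique nearby solution, continuous in $\xi$, over the whole range. It starts at the orbit found above, because there $t_1,t_2\to0$, and so $D\to1/\zeta'(0)$. Along it, $t_2>t_1$ for odd $k$ and $t_1>t_2$ for even $k$.

{\it Continuation to infinite period.} For $y$ bounded and bounded away from zero, the equations tend to
\begin{equation}
\zeta(t_2)-\zeta(t_1)=y^2 .
\label{lim}
\end{equation}
The imaginary part says that $h(t_1)=h(t_2)$, where
\[
h(t)=e^{-\alpha_0t}(\cos t+\alpha_0\sin t),\qquad h'(t)=-(1+\alpha_0^2)e^{-\alpha_0t}\sin t .
\]
At $|y|=y_0$, the numbers $t_1$ and $t_2$ are small and distinct, so they lie on opposite sides of the maximum of $h$ at $0$. Call them $t_-<0<t_+$.

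On $(-\pi,0)$, the function $h$ increases from $-e^{\pi\alpha_0}$ to $1$, while $|h(t)|<1$ for $t>0$. So each $t_+\in(0,\infty]$ determines a unique $t_-\in(-\pi,0)$, with the convention $\zeta(\infty)=h(\infty)=0$. The left-hand side of (\ref{lim}) is then real. It never vanishes, since $|\zeta(t_-)|>|\zeta(t_+)|$. Hence it stays positive and determines one $y$ of each sign.

As $t_+$ runs from its initial value to $\infty$, the point $(t_-,y)$ stays in a compact set where $h'(t_-)\neq0$ and $y\ne0$. The Jacobian of (\ref{lim}) in $(t_-,y)$ has the nonreal column $\pm\zeta'(t_-)$ and the real column $-2y$, so it is uniformly invertible. The implicit function theorem, applied uniformly in $t_+$, continues both branches of (\ref{two}) up to $t_+=\infty$ for all large $k$. By local uniqueness, they prolong the branches of the previous step. At $t_+=\infty$, the corresponding term $E$ in (\ref{two}) is zero.

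{\it The new hubs.} Let $f$ now denote the branch of the return map with $\theta$ near $\theta_k+t_-$. The global map of a double-round loop is $\widetilde U(x;v)=U(f(x;v);v)$. On this branch, $\cos\psi$ is bounded away from zero, because $\psi=\psi_k+t_-+o(1)$. Therefore
\[
\sigma=\ell(U_x(\xi))=[2\xi\cos\psi+O(\xi^2)]/s
\]
has modulus of order $r^{-1/2}$, and has opposite signs on the two branches.

For odd $k$, it is $\theta_2$ that tends to infinity. At the endpoint, $f(0)=\xi$ and $U(\xi)=0$, so $v\in H$. The map $\widetilde U$ has the turning point $x=0$ for all $v$, with $\widetilde U_{xx}=2U_x(\xi)\cos\psi/s\neq0$. This is (H1). The derivative of the tip $\widetilde U(0;v)$ is
\[
dv\mapsto dv+O(\xi^2|dv|)+U_x(\xi)\,[\ell(dv)+O(k|dv|)].
\]
It is a rank-one perturbation of a map close to the identity, with determinant $[1+o(1)][1+\sigma+o(1)]$. This proves (H2). The two determinants have opposite signs, so the two spirals turn in opposite senses. The two hubs are distinct, since $v$ determines $\xi=f(0;v)$. Finally, $t_-\to\arctan\alpha_0-\pi/2$, which is the zero of $h$ in $(-\pi,0)$. Then $v=r\zeta(t_-)[1+o(1)]$ gives the position stated in (a).

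For even $k$, it is $\theta_1$ that tends to infinity. At the endpoint, $v=0$, $f(\xi)=0$ and $f'(\xi)=\sigma\neq0$. So there is a smooth $c(v)$ near $\xi$ with $f(c(v);v)=0$. At this point $\widetilde U_x=0$, $\widetilde U_{xx}=2f'^2\neq0$ and $\widetilde U=v$. This gives (H1), (H2) and the sense of rotation.

In both cases, for large $t_+$, the orbit (\ref{two}) leaves from the turning point of $\widetilde U$ and returns to it after one long passage. So it lies on the spine of the new hub.
\end{proof}

The new global map is a branch of $W\circ\Pi$. It is as smooth as $W$, continuous in $\varepsilon$, and independent of $z$ at $\varepsilon=0$. Hence Theorems \ref{thm:scal}, \ref{thm:end} and \ref{thm:sec} apply to each new hub, and by induction we obtain a tree of spirals of infinite depth. Every zero of the new global map yields a zero of $W$, so all the hubs lie on $H$ or at its end point. In particular, each shrimp of large index is connected to infinitely many spirals with distinct foci on $H$, as proposed in \cite{MC}. Any finite part of the tree persists for small $\varepsilon>0$, because it consists of stable orbits and nondegenerate flips.

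The two cases of Theorem \ref{thm:sec} match the two behaviors reported in \cite{MC}. There, one shrimp emits two oppositely turning families, $B$ and $C$, with foci on the homoclinic curve. The next shrimp emits two families, $D$ and $E$, that return to the main hub. Part (a) also gives the spacing of the foci along $H$. Successive pairs have the ratio $\exp(-2\pi\rho/\omega)$, rather than the ratio $\exp(-\pi\lambda/\omega)$ of secondary homoclinic bifurcations suggested in \cite{MC}.

\section{\label{sec:con}Conclusions}

We have shown that the infinite scenery of shrimp spirals belongs to the limit of infinite contraction. In that limit the shrimps are aligned, they share one asymptotic shape, and each emits two spirals of the same kind as its own. In a smooth three-dimensional flow every spiral ends. Under strong contraction, it ends where the scale $s_k$ reaches the thickness $|\beta|$ of the hub, and the cusps disappear where $s_k$ reaches $\beta^2$.

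Theorem \ref{thm:no} applies to the R\"ossler system as it stands. The other theorems assume a strongly contractive family with (H1) and (H2). For the R\"ossler equations this is supported by numerical work \cite{GKN,Malykh}, but we have not proved it. Granting it, the values $\rho=0.1354$ and $\omega=0.9867$ of \cite{MC} give the ratios $0.650$, $0.563$ and $0.487$ for the distances, lengths and widths of successive shrimps. By (\ref{N}), each factor of ten in the thickness changes the length of the spiral by about $5.3$ shrimps. The two branches of the homoclinic curve are reported to be about $10^{-10}$ apart \cite{Malykh}. As an order of magnitude, this suggests some fifty connected shrimps, the last of them about $10^{-10}$ from the hub. This would explain why the computed spirals appear to be endless.

\end{document}
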